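\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Diam}{\mathrm{Diam}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{{\bf Distances in the infinite cluster of\\ $1/|x-y|^{2d}$ long range percolation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider long range percolation on $\Z^d$ with connection probabilities asymptotic to $\beta|x-y|^{-2d}$. When all nearest neighbour edges are declared open, graph distances are known to grow with an exponent $\theta_d(\beta)\in(0,1)$. We remove this assumption. In every dimension and throughout the supercritical phase, we prove that distances in the infinite cluster and the diameter of the largest cluster in a box obey a power law up to multiplicative constants. The exponent is $\theta_d(\beta\rho^2)$, where $\rho$ is the density of the infinite cluster. This confirms a conjecture of B\"aumler in the supercritical phase.
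\end{abstract}

\section{Introduction}

Long range percolation is the random graph $G$ on $\Z^d$ in which each pair $\{x,y\}$ is an edge independently with probability $p(x-y)$. We take $p$ invariant under permutations and sign changes of the coordinates, and assume that for some $\beta,\delta>0$
\begin{equation}\label{eq-kernel}
p(z)=\beta|z|^{-2d}\big(1+O(|z|^{-\delta})\big)\,.
\end{equation}
At the decay rate $2d$, edges of every scale affect the graph distance. Ding and Sly~\cite{DS} proved for $d=1$ that distances grow as a power of the Euclidean distance, and B\"aumler~\cite{B-dist} proved this for all $d$. Both works require every nearest neighbour edge to be open, so that $G$ is connected. B\"aumler~\cite{B-dist,B-exp} conjectured that the growth remains polynomial without this requirement, whenever there is an infinite cluster.

Let $\cC_\infty$ be the set of vertices in infinite clusters and let $\rho=\P(0\in\cC_\infty)$. We work under any one of the following hypotheses.
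\begin{itemize}
\item[(a)] $d=1$ and $\beta\rho^2>1$.
\item[(b)] $d\geq2$, $p<1$ everywhere, and the model is \emph{supercritical}: the model with probabilities $\lambda p$ has an infinite cluster for some $\lambda<1$.
\item[(c)] All nearest neighbour edges are open.
\end{itemize}
Every supercritical model on $\Z$ satisfies (a). Indeed, Aizenman and Newman~\cite{AN} proved that $\beta\rho^2\geq1$ for any model on $\Z$ with $p<1$ and $\rho>0$, and we may apply this to $\lambda p$. Case (c), where $\rho=1$, is the setting of the earlier work.

For $A\subset\Z^d$, write $G[A]$ for the induced subgraph and $D_A$ for its graph distance, and let $D=D_{\Z^d}$. Let $\Lambda_n=\{0,\dots,n-1\}^d$ and $z_n=(n-1,\dots,n-1)$. Let $\cK_n$ be the largest cluster of $G[\Lambda_n]$ and $\Diam(\cK_n)$ its diameter for $D_{\Lambda_n}$. We write $Y_n\asymp_P y_n$ if for every $\epsilon>0$ there is $C$ such that $\P(C^{-1}y_n\leq Y_n\leq Cy_n)\geq1-\epsilon$ for all large $n$. Finally, $\theta_d(\cdot)$ denotes the exponent of \cite{DS,B-dist}, which is recalled in Subsection~\ref{sec-background}.

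\begin{maintheorem}\label{thm-1}
Assume \eqref{eq-kernel} and one of {\rm(a)}, {\rm(b)}, {\rm(c)}, and let $\theta=\theta_d(\beta\rho^2)\in(0,1)$. Then
\[
D(0,x)\asymp_P|x|^\theta\,,\qquad D_{\Lambda_n}(0,z_n)\asymp_P n^\theta\,,\qquad \Diam(\cK_n)\asymp_P n^\theta\,.
\]
The first relation holds conditionally on $0,x\in\cC_\infty$, and the second conditionally on $D_{\Lambda_n}(0,z_n)<\infty$.
\end{maintheorem}

If $p<1$ everywhere then $\rho<1$, so the exponent is strictly larger than $\theta_d(\beta)$. It is therefore not determined by the tail of $p$. The short edges affect it as well, and they do so only through the number $\rho$.

We deduce Theorem~\ref{thm-1} from a comparison with the \emph{self-similar model} $\Gamma_\beta$, in which $u,v\in\Z^d$ are joined independently with probability
\[
1-\exp\Big(-\beta\int_{u+[0,1)^d}\int_{v+[0,1)^d}|x-y|^{-2d}\,dx\,dy\Big)\,.
\]
Throughout the paper $\beta_*=\beta\rho^2$ and $\theta=\theta_d(\beta_*)$. We let $G'$ be a copy of $\Gamma_{\beta_*}$, and write $D'_A$ and $D'$ for its distances.

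\begin{maintheorem}\label{thm-2}
Under the hypotheses of Theorem~\ref{thm-1} there are $c,C>0$ with the following property. For each $n$ there is a coupling of $G$ and $G'$ and a random set $V_n$ such that, with probability tending to $1$,
\begin{enumerate}
\item[{\rm(i)}] $V_n\subset\cK_n$, and both sets have $(\rho+o(1))n^d$ vertices;
\item[{\rm(ii)}] $D_{\Lambda_n}(x,V_n)\leq n^{\theta-c}$ for all $x\in\cK_n$;
\item[{\rm(iii)}] $C^{-1}D'_{\Lambda_n}(x,y)-n^{\theta-c}\leq D_{\Lambda_n}(x,y)\leq CD'_{\Lambda_n}(x,y)+n^{\theta-c}$ for all $x,y\in V_n$.
\end{enumerate}
\end{maintheorem}

The factor $\rho^2$ appears because a long edge is a dead end unless both of its endpoints are attached to the surrounding cluster. To exploit this we first show that, outside an event of polynomially small probability, a box of size $n$ has a \emph{core} of density close to $\rho$ and diameter at most $n^{\theta+\epsilon}$. We then couple the edges of $G$ between cores with the edges of $G'$, one scale at a time. The coupling fails at a small density of places on every scale, and a path can be carried from one graph to the other only by making a detour at each such place that it visits.

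These places are not independent of the geodesics, so we bound the number of visits simultaneously for all paths. At scale $r$ this gains a factor $r^{-c}$, while the estimates for the detours lose a factor $r^{O(\epsilon)}$. Since $c$ does not depend on $\epsilon$, the total cost is summable over scales. In this way estimates on exponents yield a comparison up to constants.

\subsection{Background}\label{sec-background}

For connection probabilities of order $|x-y|^{-s}$, the study of distances began with Benjamini and Berger~\cite{BB} and Coppersmith, Gamarnik and Sviridenko~\cite{CGS}. In the supercritical cluster, distances are polylogarithmic for $d<s<2d$ by Biskup~\cite{Biskup}. They are linear for $s>2d$ and $d\geq2$ by Berger~\cite{Berger-lower} and B\"aumler~\cite{B-cont}. For $s=2d$ with open nearest neighbour edges, the power law of \cite{DS,B-dist} (which covers case (c) of Theorem~\ref{thm-1} when $\delta\geq1$) was followed by the construction of the scaling limit of the metric of $\Gamma_\beta$ by Ding, Fan and Huang~\cite{DFH}. Without these edges, the only earlier bounds that we know are the lower bound with exponent $\theta_d(\beta)$ obtained by adding them, and the linear upper bound for $d\geq2$ that follows from~\cite{B-cont}.

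We will use the following facts about $\Gamma_\beta$. Its edge probabilities satisfy \eqref{eq-kernel} with $\delta=1$, vertices at $\ell^\infty$-distance one are always adjacent, and contracting the cubes $ru+\Lambda_r$, $u\in\Z^d$, to points gives a graph with the same law. Moreover, for $\beta>0$ there is $\theta_d(\beta)\in(0,1)$ such that:
\begin{itemize}
\item[(S1)] The distance from $0$ to $x$ is $\asymp_P|x|^{\theta_d(\beta)}$, and $\sup_n\E\exp\big(n^{-\theta_d(\beta)}\Diam(\Gamma_\beta[\Lambda_n])\big)<\infty$ \cite[Theorems 1.1 and 6.1]{B-dist}.
\item[(S2)] The function $\theta_d$ is continuous and strictly decreasing \cite{B-exp}.
\item[(S3)] The expected number of vertices within graph distance $t\geq1$ of $0$ is at most $Ct^{d/\theta_d(\beta)}$ \cite[Corollary 1.2]{B-growth}.
\end{itemize}

Several ideas below come from earlier work. The quantity $\beta\rho^2$ is the effective coupling in the discontinuity theorem of~\cite{AN}. Renormalizing dense clusters goes back to Newman and Schulman~\cite{NS}; see also~\cite{Berger-rec,Biskup}. The use of overlapping blocks, and of a long edge to bridge a single defective block, follows Duminil-Copin, Garban and Tassion~\cite{DGT}, as does the device of isolating a set by closing all its long edges. The exploration in Lemma~\ref{lem-explore} is a variant of the slab argument of Chayes, Chayes and Newman~\cite{CCN}. Union bounds over coarse paths by the BK inequality~\cite{BK} are used in~\cite{DS}, and the count of connected sets of blocks is taken from~\cite{B-dist}.

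\subsection{Open Problems}

Theorem~\ref{thm-1} does not treat every model with an infinite cluster. For $d=1$ it omits the boundary case $\beta\rho^2=1$. There Proposition~\ref{prop-seed} still holds, but the renormalization of Section~\ref{sec-core} does not contract. For $d\geq2$ it omits an infinite cluster at the critical point. No such cluster is expected, but $s=2d$ is the one decay rate not covered by the continuity theorems of Berger~\cite{Berger-rec} and Pei~\cite{Pei}.

We also do not prove a scaling limit. Theorem~\ref{thm-2} suggests that the rescaled metric of the cluster converges to the metric of~\cite{DFH} with parameter $\beta\rho^2$.

\subsection{Organization of the paper}

Section~\ref{sec-seed} finds a scale at which a box has a cluster of density close to $\rho$. Section~\ref{sec-core} builds the cores, and Section~\ref{sec-coupling} defines the coupling. Section~\ref{sec-paths} bounds how fast any path can travel. Theorems~\ref{thm-2} and~\ref{thm-1} are proved in Section~\ref{sec-final}.

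We write $\|\cdot\|$ for the $\ell^\infty$ norm and $B(x,r)$ for its balls in $\Z^d$. The length of an edge $\{x,y\}$ is $\|x-y\|$, and $|\gamma|$ is the number of edges of a path $\gamma$. ``With high probability'' means with probability tending to $1$. Constants $c,C$ may change from line to line and may depend on $p$ and on auxiliary parameters. The numbered constants $c_0,c_1,c_2$ depend only on $d$ and $p$.

\section{A cluster counting argument}\label{sec-seed}

The renormalization will start from the following statement.

\begin{prop}\label{prop-seed}
Suppose that {\rm(b)} holds, or that $d=1$ and $\rho>0$. For every $\eta>0$ there are arbitrarily large even $n$ with $\P(|\cK_n|\geq(\rho-\eta)n^d)\geq1-\eta$.
\end{prop}

In case (b) this is known. B\"aumler~\cite[Theorems 1.3 and 1.8]{B-cont} proves the inequality for all large centred cubes when $d\geq2$ and $p=1-e^{-J}$, where $J$ is a finite, symmetric, irreducible kernel with $J(z)=O(|z|^{-2d})$ such that $1-e^{-\lambda J}$ percolates for some $\lambda<1$. This applies because $1-e^{-\lambda J}\geq\lambda p$, and changing the side of the cube by one is harmless.

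For the rest of the section let $d=1$ and $\rho>0$. Let $G_r$ consist of the edges of $G$ of length at most $r$. Fix an integer $M\geq1$, and for $k\geq2$ write $r=2^k$, $N=Mr$ and $I_k=[0,N)$. Let $W_k$ be the set of $x\in I_k$ whose cluster $\cC_r(x)$ in $G_r$ meets both $(-\infty,0)$ and $[N,\infty)$.

\begin{lemma}\label{lem-span}
We have $\max_{x\in I_k}\P(x\in\cC_\infty\setminus W_k)\to0$ as $k\to\infty$.
\end{lemma}
\begin{proof}
Fix $A,L\geq1$. For large $r$, the probability that no edge longer than $r$ touches a given set of at most $Ar$ vertices is at least $e^{-CA}$. Conditioning on $G_r$ and writing $\cC(x)$ for the cluster in $G$, we get
\[
\P(L\leq|\cC_r(x)|\leq Ar)\leq e^{CA}\,\P(L\leq|\cC(x)|<\infty)\,.
\]
Also $\P(x\in\cC_\infty,|\cC_r(x)|<L)\to0$ as $r\to\infty$. Letting $L\to\infty$ afterwards shows that $\P(x\in\cC_\infty,|\cC_r(x)|\leq Ar)\to0$.

A cluster of $G_r$ has at most $N$ vertices $y$ with $\cC_r(y)\subset(y-N,\infty)$. Let every vertex send unit mass to each such $y$ in its cluster. By translation invariance the expected mass received equals the expected mass sent, so
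\[
\P\big(|\cC_r(x)|>Ar,\ \cC_r(x)\subset(x-N,\infty)\big)\leq M/A\,.
\]
The same holds for $(-\infty,x+N)$. The upper limit in the lemma is thus at most $2M/A$, and $A$ is arbitrary.
\end{proof}

Let $Z_k$ be the number of pairs $x,y\in W_k$ with $r<y-x\leq2r$ that are not connected in $G_{2r}[I_k]$. Each dyadic scale contributes $O(1)$ edges over a given point. We use this to show that only $O(1)$ clusters attached to that point can merge per scale.

\begin{lemma}\label{lem-merge}
There is $C$, not depending on $M$, such that $\liminf_{k\to\infty}4^{-k}\,\E Z_k\leq C$.
\end{lemma}
\begin{proof}
Consider two increasing sequences of graphs: $G_{2^k}[I_k]$, viewed on the vertex set $[0,\infty)$, and $G_{2^k}[(-\infty,0)]$. In each we pass from the $k$th graph to the next as follows. First examine, in lexicographic order, the pairs of length in $(r,2r]$ inside $I_k$ (for the second sequence, inside $I_k-N$), inserting those that are open. Then insert the remaining edges.

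A \emph{$k$-mark} is a vertex joined to the opposite half-line by an edge of $G_{2^k}$. A pair examined at stage $k$ is \emph{critical} if, just before it is examined, its endpoints lie in distinct components that both contain a $k$-mark. This event is independent of the state of the pair. Each open critical pair at a stage $k\leq j$ lowers the number of components containing a $j$-mark, and this number never increases. The expected number of $j$-marks is at most $\sum_{1\leq z\leq2^j}zp(z)\leq Cj$. Since $p\geq c4^{-k}$ on $(r,2r]$ for all $k$ beyond some $k_0$, each sequence satisfies
\begin{equation}\label{eq-critical}
\sum_{k=k_0}^j4^{-k}\,\E\#\{\text{critical pairs at stage }k\}\leq Cj\,.
\end{equation}

Let $\{x,y\}$ be counted by $Z_k$, and let $F$ be the graph of the first sequence just before this pair is examined at stage $k$. Then $x$ and $y$ are in different components of $F$. If the pair is not critical, one of these components has no edge of $G_r$ to $(-\infty,0)$. It is then also a component of $F\cup G_r[(-\infty,N)]$, so $x$ and $y$ are in different components of that graph. As $x,y\in W_k$, both of these components have an edge of $G_r$ to $[N,\infty)$. Hence the pair is critical for the second sequence, translated by $N$. So $\E Z_k$ is at most the sum of the two expected numbers of critical pairs, and \eqref{eq-critical} gives the lemma.
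\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-seed} for $d=1$]
Let $\eta<\rho/4$ and split $I_k$ into consecutive intervals $A_1,\dots,A_{4M}$ of length $r/4$. By the ergodic theorem, the two lemmas and Markov's inequality, there are arbitrarily large $k$ such that with probability at least $1-2\eta$
\[
Z_k\leq Cr^2/\eta\qquad\text{and}\qquad|W_k\cap A_i|\geq(\rho-\eta)r/4\ \text{ for all }i\,.
\]
Condition on a realization of $G_{2r}$ with these properties.

For $i'-i\in\{5,6\}$, all pairs in $A_i\times A_{i'}$ have length in $(r,2r]$. Call $(i,i')$ \emph{linked} if a fraction at least $1-\eta$ of the pairs in $(W_k\cap A_i)\times(W_k\cap A_{i'})$ are connected in $G_{2r}[I_k]$. In that case each of the two sets has a fraction at least $1-\eta$ in a single cluster of $G_{2r}[I_k]$, which we call its dominant cluster. The two dominant clusters coincide, since otherwise at most a fraction $2\eta$ of the pairs would be connected. If $(i,i+6)$ and $(i+1,i+6)$ are linked, then $A_i$ and $A_{i+1}$ have the same dominant cluster.

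At most $C/(\eta\rho)^2$ pairs are not linked. So the intervals split into at most $j$ runs of consecutive intervals, with $j$ independent of $M$, such that in each run of length at least two a single cluster has density at least $\rho-2\eta$ in every interval.

Put $Y=M^{1/(j+2)}$. There is $w\in\{4MY^{-1},\dots,4MY^{-j-1}\}$ such that no run has length in $[w/Y,w)$. Note that $w\geq4Y$. Call a run long if its length is at least $w$. The other runs contain at most $g=jw/Y$ intervals in total. The clusters of two consecutive long runs fail to be joined by an edge longer than $2r$ with conditional probability at most
\[
\exp\Big(-c\sum_{10\leq i,i'\leq w}(i+i'+g)^{-2}\Big)\leq C\Big(\frac{g+10}{w}\Big)^{c}\,,
\]
which tends to $0$ as $M\to\infty$. For large $M$, all long runs are therefore joined with conditional probability at least $1-\eta$, and they cover a fraction at least $1-\eta$ of $I_k$. This gives $\P(|\cK_N|\geq(\rho-3\eta)N)\geq1-3\eta$.
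\end{proof}

\section{A first estimate on distances}\label{sec-core}

From now on we assume the hypotheses of Theorem~\ref{thm-1}. A \emph{box} is a product of $d$ integer intervals whose longest side is at most four times its shortest side. The shortest side is its \emph{size} $\ell(Q)$. Put $\kappa=20^{-d}$ and $\eta_0=\kappa\rho/5$. A set $X\subset Q$ is \emph{dense in $Q$} if it lies in one cluster of $G$ and $|X|\geq(\rho-\eta_0)|Q|$. Write $\cB_Q(x,t)=\{y\in Q:D_Q(x,y)\leq t\}$. For $a\in(\theta,1)$, the \emph{core} of $Q$ is
\[
S_a(Q)=\{x\in Q:\ \cB_Q(x,\ell(Q)^a)\text{ is dense in }Q\}\,.
\]
It depends only on $G[Q]$. The aim of this section is the next proposition, in which it is essential that $c_0$ does not depend on $a$.

\begin{prop}\label{prop-core}
There is $c_0>0$ such that for every $a\in(\theta,1)$ there is $C$ for which all boxes $Q$, with $n=\ell(Q)$, satisfy the following.
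\begin{enumerate}
\item[{\rm(i)}] $\P(S_a(Q)=\emptyset)\leq Cn^{-c_0}$.
\item[{\rm(ii)}] If $x\in Q\subset A\subset\Z^d$ and $B(x,n^{1/3})\cap A\subset Q$, then
\[
\P\big(x\notin S_a(Q),\ \text{the cluster of $x$ in $G[A]$ leaves }B(x,n^{1/3})\big)\leq Cn^{-c_0}\,.
\]
\item[{\rm(iii)}] $\E\big||S_a(Q)|-\rho|Q|\big|\leq Cn^{-c_0}|Q|$.
\end{enumerate}
\end{prop}

We begin with two tools. Let $U_r$ be the set of $x$ whose cluster in $G$ leaves $B(x,r)$. These sets decrease to $\cC_\infty$.

\begin{lemma}\label{lem-overlap}
{\rm(i)} For $\eta>0$ there is $L$ such that $\P(|U_L\cap A|>(\rho+\eta)|A|)\leq Ce^{-c|A|}$ for all finite $A$.

{\rm(ii)} Let $Q,Q'$ be boxes with $|Q\cap Q'|\geq\kappa\max(|Q|,|Q'|)$. With probability at least $1-Ce^{-c|Q|}$, every dense subset of $Q$ meets every dense subset of $Q'$.
\end{lemma}
\begin{proof}
Choose $L$ with $\P(0\in U_L)\leq\rho+\eta/4$, and then $L'$ with $(2L+1)^d\sum_{\|z\|>L'}p(z)\leq\eta/4$. If $x\in U_L$, then either $x$ leaves $B(x,L)$ along edges of length at most $L'$, or an edge longer than $L'$ touches $B(x,L)$. The events of the first kind have a finite range of dependence. The number of $x\in A$ of the second kind is bounded by a sum of independent, uniformly bounded, nonnegative variables with total mean at most $\eta|A|/4$. Chernoff bounds give (i).

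For (ii), take $\eta=\eta_0$. Dense subsets of large boxes lie in $U_L$. If two of them are disjoint and $|U_L\cap(Q\cup Q')|\leq(\rho+\eta_0)|Q\cup Q'|$, then $\rho|Q\cap Q'|\leq2\eta_0(|Q|+|Q'|)$. This contradicts the choice of $\eta_0$.
\end{proof}

\begin{lemma}\label{lem-domination}
For $0<\beta_-<\beta_*$ there are $\eta>0$ and an integer $R\geq3$ with the following property. Let $s\geq R$ be real and let $Q_u=\Z^d\cap s(u+[0,1)^d)$ for $u\in\Z^d$. Let $X_u\subset Q_u$ be determined by the edges of length at most $2s$, and call $u$ \emph{full} if $|X_u|\geq(\rho-\eta)s^d$. Then $G$ can be coupled with a copy $\Gamma$ of $\Gamma_{\beta_-}$, independent of the edges of length at most $2s$, so that $G$ has an edge between $X_u$ and $X_v$ whenever $u,v$ are full, adjacent in $\Gamma$, and $\|u-v\|>R$.
\end{lemma}
\begin{proof}
Condition on the edges of length at most $2s$. For full $u,v$ with $\|u-v\|>R$, the events that $X_u$ and $X_v$ are joined are independent. Their probabilities are at least $(1-o(1))\beta(\rho-\eta)^2|u-v|^{-2d}$, where $o(1)\to0$ as $R\to\infty$. For small $\eta$ and large $R$ this exceeds the edge probability of $\Gamma_{\beta_-}$. Obtain these edges of $\Gamma$ by independent thinning, and sample all the others afresh.
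\end{proof}

We will combine this with a consequence of (S1). For $b>\theta_d(\beta_-)$,
\begin{equation}\label{eq-cube}
\P\big(\Diam(\Gamma_{\beta_-}[\Lambda_w])>m^b\big)\leq Ce^{-m^c}\qquad\text{for all }w\leq10m\,.
\end{equation}
The same holds with $\beta_*$ in place of $\beta_-$. In a rectangle with shortest side $w\geq2$ and longest side $O(m)$, any two points are linked by a chain of $O(m/w)$ overlapping cubes of side $w$. So if all these cubes have diameter at most $m^b$, the rectangle has diameter $O(m^{1+b}/w)$.

\subsection{Renormalization}

Say that a box $Q$ is \emph{$(\sigma,t)$-good} if it contains a set of at least $\sigma|Q|$ vertices whose mutual $D_Q$-distances are at most $t$. Let $\zeta=\min\{1,(\beta_*-1)/8\}$ in case (a), and $\zeta=1$ otherwise.

\begin{lemma}\label{lem-step}
Assume {\rm(a)} or {\rm(b)}, and let $b\in(\theta,1)$. There are $\eta'\in(0,\eta_0]$, $m_*$ and $C$ such that the following holds for $\sigma\in[\rho-\eta',1]$, $t\geq1$ and integers $s\geq1$. Suppose that $\Lambda_{2s}$ fails to be $(\sigma,t)$-good with probability at most $q$. If $Q$ is a box with $m=\lfloor\ell(Q)/s\rfloor\in[m_*,s^3]$, then
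\[
\P\big(Q\text{ is not }(\sigma-C/\log m,\,(m/2)^bt)\text{-good}\big)\leq m^{2d+1}q^2+m^{-2\zeta}q+m^{-20d}\,.
\]
\end{lemma}
\begin{proof}
By (S2) choose $\beta_-<\beta_*$ and $b'$ with $\theta_d(\beta_-)<b'<b$, and with $\beta_-\geq1+4\zeta$ if $d=1$. Take $\eta,R$ from Lemma~\ref{lem-domination} and put $\eta'=2^{-d-1}\min(\eta,\eta_0)$.

Place the lowest corner of $Q$ at the origin. Let $\tilde Q_u=su+\Lambda_{2s}\supset Q_u$ and $I=\{u:\tilde Q_u\subset Q\}$. This is a rectangle with sides between $m-1$ and $5m$. Call $u$ good if $\tilde Q_u$ is $(\sigma,t)$-good, and defective otherwise. For good $u$ choose a witnessing set $Y_u$ as a function of $G[\tilde Q_u]$, and for defective $u$ let $Y_u=\emptyset$. Let $\Gamma$ be given by Lemma~\ref{lem-domination} with $X_u=Y_u\cap Q_u$.

For large $m_*$, the following hold outside an event of probability $m^{-20d}$.
\begin{itemize}
\item $Y_u\cap Y_v\neq\emptyset$ for all good $u,v\in I$ with $\|u-v\|=1$. This is Lemma~\ref{lem-overlap}(ii).
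\item Every good $u\in I$ is full. Indeed, Lemma~\ref{lem-overlap}(i) gives $|Y_u\setminus Q_u|\leq(\rho+\eta')(2^d-1)s^d$, while $|Y_u|\geq(\rho-\eta')2^ds^d$.
\item Every cube in $I$ induces a subgraph of $\Gamma$ with diameter at most $m^{b'}$. This is \eqref{eq-cube}.
\end{itemize}
Indices at distance at least $2$ correspond to disjoint cubes. So outside a further event of probability $Cm^{2d}q^2$, any two defective indices are at distance at most $1$.

If no index is defective, keep all of $I$. If $u$ is defective, remove the slab $\{v:|v_1-u_1|\leq1\}$ from $I$. Of the two remaining rectangles, keep those of width at least $w=m/\log m$. When both are kept, we require an edge of $\Gamma$ longer than $R$ between them. For a given $u$ this requirement is independent of $u$ being defective. It fails with probability at most $e^{-cm}$ if $d\geq2$, since at least $m-1$ pairs of length $R+4$ straddle the slab. If $d=1$ it fails with probability at most $Cw^{-\beta_-}$, by integrating $\beta_-|x-y|^{-2}$. Summing over $u$, the total probability of failure is at most $m^{-2\zeta}q$ in both cases.

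On the remaining event all kept indices are good. Any two of them are joined by a path of $\Gamma$ with at most $Cm^{b'}\log m$ edges, each of which lies in one kept rectangle or is longer than $R$. An edge $\{u,v\}$ longer than $R$ gives an edge of $G$ from $Y_u$ to $Y_v$. A shorter edge is replaced by at most $R$ steps between neighbouring indices. So the union of the kept sets $Y_u$ has $D_Q$-diameter at most $Ctm^{b'}\log m\leq(m/2)^bt$. Finally, the kept cubes $\tilde Q_u$ with $u\in2\Z^d$ are disjoint and cover all but a fraction $C/\log m$ of $Q$, which gives the density.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-core}(i)]
We show that
\begin{equation}\label{eq-nonempty}
\P(S_a(Q)=\emptyset)\leq Cn^{-\zeta/2}\,.
\end{equation}
Fix $b\in(\theta,a)$. In case (c), apply Lemma~\ref{lem-domination} with $\theta_d(\beta_-)<b$, $s=R$ and $X_u=Q_u$. Each edge of $\Gamma$ can be followed in $G$ in a bounded number of steps. So by \eqref{eq-cube}, $G[Q]$ has diameter at most $Cn^b$ with probability at least $1-Ce^{-n^c}$, and \eqref{eq-nonempty} follows.

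In cases (a) and (b), let $m_0$ be a large integer and set
\[
m_{i+1}=\lceil m_i^{1+\zeta/(15d)}\rceil\,,\qquad\sigma_0=\rho-\eta'/2\,,\qquad\sigma_{i+1}=\sigma_i-C/\log m_i\,.
\]
As $\log m_i$ grows geometrically, we have $\sigma_i\geq\rho-\eta'$ for all $i$ if $m_0$ is large. By Proposition~\ref{prop-seed} there is $s_0\geq m_0$ such that $\Lambda_{2s_0}$ is $(\sigma_0,t_0)$-good with probability at least $1-m_0^{-15d}$, where $t_0=(2s_0)^d$. Put $s_{i+1}=m_is_i$ and $t_i=t_0(s_i/s_0)^b$. Since $m_{i+1}\leq m_i^2$, we have $s_i\geq m_i$.

Suppose that $\Lambda_{2s_i}$ is $(\sigma_i,t_i)$-good with probability at least $1-m_i^{-15d}$. Let $Q$ have size $n\in[s_{i+1},s_{i+2}]$. Then $\lfloor n/s_i\rfloor\in[m_i,m_i^3]$. By Lemma~\ref{lem-step}, $Q$ is $(\sigma_{i+1},t_0(n/2s_0)^b)$-good outside an event of probability
\[
3m_i^{-15d-2\zeta}\leq m_{i+1}^{-15d}\,.
\]
The choice $Q=\Lambda_{2s_{i+1}}$ continues the induction. We have $m_{i+1}^{15d}\geq(s_{i+1}/s_0)^\zeta$ and $n\leq s_{i+1}^2$, so the failure probability is at most $Cn^{-\zeta/2}$. For large $n$ we have $t_0(n/2s_0)^b\leq n^a$, so the witnessing set lies in $S_a(Q)$.
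\end{proof}

\subsection{Reaching the core}

\begin{lemma}\label{lem-chain}
{\rm(i)} Let $b\in(\theta,1)$, and let $P\subset Q$ be boxes of sizes $s$ and $n$. With probability at least $1-Cs^{-\zeta/2}$, the core $S_b(P)$ is nonempty and $\cB_Q(y,Cn^b)$ is dense in $Q$ for all $y\in S_b(P)$.

{\rm(ii)} For $a\in(\theta,1)$ there is $c>0$ such that $\P(x\in S_a(Q))\geq c$ for all large boxes $Q$ and all $x\in Q$.
\end{lemma}
\begin{proof}
Choose boxes $P=P_0\subset P_1\subset\dots\subset P_j=Q$ by doubling each side until it reaches the corresponding side of $Q$. Then $\ell(P_i)=\min(2^is,n)$ and $j\leq\log_2(n/s)+3$. By \eqref{eq-nonempty} and Lemma~\ref{lem-overlap}(ii), with probability at least $1-Cs^{-\zeta/2}$ all the cores $S_b(P_i)$ are nonempty and dense subsets of consecutive boxes meet. Then every $y\in S_b(P)$ is within $D_Q$-distance $2\sum_i\ell(P_i)^b\leq Cn^b$ of $S_b(Q)$. This proves (i).

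For (ii), take $b\in(\theta,a)$ and a cube $P$ with $x\in P\subset Q$ whose side is a large constant. The event that $\cB_Q(y,Cn^b)$ is dense for some $y\in P$ is increasing, and has probability at least $1/2$. The event that $G[P]$ is connected is increasing too. It has positive probability because $p(z)>0$ for all large $z$. For large $n$ the two events imply $x\in S_a(Q)$, and Harris's inequality finishes the proof.
\end{proof}

Let a box $Q$ be partitioned into large boxes, called tiles, and let $x\in Q$. We explore as follows. Put $y_1=x$. Given $y_i$, let $P_i$ be its tile and reveal all edges of $G$ with an endpoint in $P_i$. Let $y_{i+1}$ be a $D_Q$-closest vertex to $x$ in $Q\setminus(P_1\cup\dots\cup P_i)$, with ties broken by a fixed order. Stop if no such vertex is at finite distance.

\begin{lemma}\label{lem-explore}
For $a\in(\theta,1)$, the probability that $y_1,\dots,y_j$ are defined and $y_i\notin S_a(P_i)$ for all $i\leq j$ is at most $e^{-cj}$.
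\end{lemma}
\begin{proof}
A shortest path from $x$ to $Q\setminus(P_1\cup\dots\cup P_i)$ uses only revealed edges, so these edges determine $y_{i+1}$. No edge inside $P_{i+1}$ has been revealed. Apply Lemma~\ref{lem-chain}(ii) at each step.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-core}(ii)]
Fix $b\in(\theta,a)$ and $\nu>0$ with $\nu d<(1-\nu)\zeta/4$. Let $r=n^{\theta/(3d)}$, $s=\lfloor r^{1-\nu}\rfloor$ and $j=\lceil\log^2n\rceil$. Tile $Q$ by boxes with sides in $[s,2s]$, and explore from $x$ for at most $j$ steps. An open edge longer than $r/(2j)$ is revealed with probability at most $Cj^{d+1}(s/r)^d$. If none is, the explored tiles and all their neighbours in $G$ lie in $B(x,r)$.

Suppose this is so, and that the cluster of $x$ in $G[A]$ leaves $B(x,n^{1/3})$. The exploration cannot stop early. If it did, then since $B(x,r)\cap A\subset Q$, the clusters of $x$ in $G[Q]$ and $G[A]$ would coincide and lie in $B(x,r)$. So outside an event of probability $e^{-cj}$, some $y_i$ with $i\leq j$ lies in $S_b(P_i)$. Moreover $D_Q(x,y_i)\leq j(2s)^d\leq n^b$.

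The conclusion of Lemma~\ref{lem-chain}(i) holds for all tiles in $B(x,r)$ outside an event of probability $C(r/s)^ds^{-\zeta/2}\leq Cs^{-\zeta/4}$. Then $\cB_Q(x,Cn^b)$ is dense, so $x\in S_a(Q)$ for large $n$. All three error terms are bounded by a constant times a negative power of $n$ that does not depend on $a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-core}(iii)]
In this proof $c$ does not depend on $a$. For large $n$ we have $S_a(Q)\subset U_{cn}$. Applying (ii) with $A=\Z^d$ to the largest cube centred at $0$ of side at most $r^3$ gives $\P(0\in U_r\setminus U_{2r})\leq Cr^{-c}$. Summing over dyadic scales,
\[
0\leq\P(0\in U_r)-\rho\leq Cr^{-c}\,.
\]
Now let $r=n^{1/3}$. Then $S_a(Q)\subset U_r$ for large $n$. Applying (ii) to the vertices with $B(x,r)\subset Q$ gives $\E|(U_r\cap Q)\setminus S_a(Q)|\leq Cn^{-c}|Q|$.

For $\|x-y\|>4r$, the events $\{x\in U_r\}$ and $\{y\in U_r\}$ become independent when the edges between $B(x,r)$ and $B(y,r)$ are deleted. Their covariance is therefore at most $C(r/\|x-y\|)^{2d}$. Hence $|U_r\cap Q|$ has variance at most $Cr^d|Q|$. These three estimates give (iii), after decreasing $c_0$.
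\end{proof}

\section{Coupling the cluster and the self-similar model}\label{sec-coupling}

Fix $a\in(\theta,1)$ and write $S=S_a$. Fix also $h\in[1,2)$; all constants are uniform in $h$. For $k\geq0$, a \emph{$k$-block}, or block of level $k$, is a set $\Z^d\cap2^kh(u+[0,1)^d)$ with index $u\in\Z^d$. It is a box with sides in $[2^k,2^{k+1}]$, and it lies in a unique $(k+1)$-block, its parent. Two $k$-blocks \emph{touch} if their indices are at distance at most $1$; in particular a block touches itself.

The \emph{level} of a pair $\{x,y\}$ is the largest $k$ such that the $k$-blocks of $x$ and $y$ do not touch, or $-1$ if there is no such $k$. A pair of level $k$ satisfies
\[
2^k<\|x-y\|<2^{k+3}\,.
\]
For $k\geq2$, the \emph{cells} of the pair are the $\lfloor k/2\rfloor$-blocks $A\ni x$ and $A'\ni y$. All pairs between $A$ and $A'$ have level $k$, and we call this set of pairs a \emph{bundle}. For each bundle define
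\[
\xi=\mathbf 1\{G\text{ has an edge between }S(A)\text{ and }S(A')\}\,,\qquad
\xi'=\mathbf 1\{G'\text{ has an edge between }A\text{ and }A'\}\,.
\]

We construct $G$ and $G'$ level by level. Let $\cF_k$ be generated by the edges of both graphs of level at most $k$. Pairs of level at most $1$ are sampled independently in the two graphs. For a bundle of level $k\geq2$, the cores $S(A)$ and $S(A')$ are $\cF_{k-1}$-measurable. Given $\cF_{k-1}$, sample $(\xi,\xi')$ from the maximal coupling of their laws. Then sample the edges of the bundle in $G$ given $\xi$, and in $G'$ given $\xi'$. Each bundle uses its own independent randomness. By induction on the level, the construction has the following properties.
\begin{itemize}
\item[(P1)] $G$ and $G'$ have the correct laws. For each $H\in\{G,G'\}$, the edges of $H$ of level greater than $k$ are independent of $\cF_k$.
\item[(P2)] Inside a union of $k$-blocks, the edges of both graphs of level at most $k$ depend only on the randomness of the pairs and bundles in that union. They are thus independent for disjoint unions.
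\end{itemize}

A bundle of level $k$ is \emph{faulty} if one of the following holds.
\begin{itemize}
\item[(F1)] $\xi\neq\xi'$.
\item[(F2)] It contains an edge of $G$ with an endpoint $x$ that is not in the core of its cell, although $x$ leaves $B(x,2^{k/4})$ along edges of $G$ of level less than $k$.
\item[(F3)] It contains an edge of $G$ with an endpoint within $\ell^\infty$-distance $2^{k/4}$ of an endpoint of another edge of $G$ whose level is in $[\lfloor k/2\rfloor,k]$.
\end{itemize}

\begin{lemma}\label{lem-faulty}
There is $c_1>0$, not depending on $a$, such that the expected number of faulty bundles of level $k$ with a cell in a given $k$-block is at most $C2^{-c_1k}$.
\end{lemma}
\begin{proof}
We may take $k$ large. Give a bundle the weight $\omega=2^{-2dk}|A||A'|$. The bundles in question have total weight at most $C$, so it is enough to show that each is faulty with probability at most $C2^{-c_1k}\omega$.

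Over a bundle, $|x-y|$ varies by a factor $1+O(2^{-k/2})$. By \eqref{eq-kernel} and the identity $\beta_*=\beta\rho^2$,
\[
\P(\xi\neq\xi'\mid\cF_{k-1})\leq C\omega\Big(2^{-k/2}+2^{-\delta k}+\Big|\frac{|S(A)|}{|A|}-\rho\Big|+\Big|\frac{|S(A')|}{|A'|}-\rho\Big|\Big)\,.
\]
Proposition~\ref{prop-core}(iii) now handles (F1). The vertices $x\in A\cup A'$ described in (F2) form an $\cF_{k-1}$-measurable set. Since $\ell(A)^{1/3}\leq2^{k/4}$, Proposition~\ref{prop-core}(ii) bounds its expected density by $C2^{-c_0k/2}+C2^{-k/3}$, where the second term accounts for vertices near the boundary of the cell. This handles (F2). A union bound over the two edges shows that (F3) has probability at most $C\omega2^{dk/4}2^{-dk/2}$.
\end{proof}

\section{A lower bound on the length of paths}\label{sec-paths}

For a path $\gamma=(x_0,\dots,x_{|\gamma|})$, let $T_R(\gamma)$ be the largest number of time intervals $[i,j]$ with disjoint interiors such that $\|x_i-x_j\|\geq R$. This quantity is at most $|\gamma|$, is nonincreasing in $R$, and is superadditive under concatenation.

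\begin{prop}\label{prop-paths}
Let $H\in\{G,G'\}$ and $0<\alpha<\theta$. There is $C$ such that for all $x\in\Z^d$ and $R,\tau\geq1$, with probability at least $1-Ce^{-\tau}$, every self-avoiding path $\gamma$ of $H$ starting at $x$ satisfies
\[
T_R(\gamma)\leq CR^{-\alpha}|\gamma|+C\tau\,.
\]
\end{prop}

A \emph{$k$-move} is a path that starts in some $k$-block and ends at its first vertex in a $k$-block not touching that one. Any path $\gamma$ splits into $\mu$ consecutive $k$-moves and an incomplete remainder, where $\mu\leq T_{2^k}(\gamma)$. Hence
\begin{equation}\label{eq-blocks-met}
\#\{k\text{-blocks met by }\gamma\}\leq3^d\big(T_{2^k}(\gamma)+1\big)\,.
\end{equation}
For the rest of this section take $h=1$. Then also $T_{2^{k+2}}(\gamma)\leq\mu$. By considering its last edge, the probability that $H$ contains a $k$-move from the block with index $u$ to the block with index $v$ is at most
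\[
g(v-u)=C(1+\|v-u\|)^{-2d}\,,
\]
uniformly in $k$. By the BK inequality, the corresponding probability for a self-avoiding concatenation of $j$ moves is at most the convolution $g^{*j}(v-u)$. Note that $g$ is summable.

Fix $\alpha'\in(\alpha,\theta)$ and $\nu>0$ with $2\nu<1-\alpha'/\theta$. For $m\geq1$ put $w=m^{1-\nu}$ and $t=4m^{\alpha'}+4$. We first treat the self-similar model.

\begin{lemma}\label{lem-two-edges}
Fix $L\geq1$. With high probability as $m\to\infty$, the following hold in $\Gamma_{\beta_*}$.
\begin{enumerate}
\item[{\rm(i)}] Every path of at most $t$ steps that starts in $B(0,2Lm)$ and has endpoints at $\ell^\infty$-distance at least $m$ uses an edge of length at least $w$.
\item[{\rm(ii)}] No two distinct edges in $B(0,2Lm)$ of length at least $w$ are within graph distance $t$ of each other.
\end{enumerate}
\end{lemma}
\begin{proof}
A shortest path between two edges uses neither of them. By the BK inequality and (S3), the expected number of pairs of edges violating (ii) is at most $Cm^dw^{-2d}t^{d/\theta}$. This tends to $0$ by the choice of $\nu$.

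For (i) we may erase loops. Let $A$ be a large constant, let $\ell\geq A^{1/\theta}$, and put $\lambda=A\ell^{-\theta}\leq1$. Suppose that a self-avoiding path from a given vertex has at most $t$ steps and at least $j$ edges of length at least $\ell$. Let $t_1,\dots,t_j$ be the numbers of steps in the segments preceding the first $j$ such edges. The integers $n_i=\lfloor\lambda t_i\rfloor+1$ have sum at most $\lambda t+j$. We sum over the $n_i$ and over the endpoints of these edges. By the BK inequality and (S3), such a path exists with probability at most
\[
e^{\lambda t+j}\Big(\sum_{i\geq1}e^{-i}\,C(i/\lambda)^{d/\theta}\ell^{-d}\Big)^j\leq e^{\lambda t+j}(CA^{-d/\theta})^j\leq e^{\lambda t-j}\,.
\]
So with high probability, for all dyadic $\ell\in[A^{1/\theta},w]$, every self-avoiding path of at most $t$ steps from $B(0,2Lm)$ has at most $A\ell^{-\theta}t+\log^2m$ edges of length at least $\ell$. If all its edges are shorter than $w$, their total length is then at most $C(w^{1-\theta}t+w\log^2m)=o(m)$.
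\end{proof}

Let $m$ and $r$ be powers of two, and consider moves between blocks of side $mr$. A \emph{tour} is a self-avoiding concatenation $\pi$ of four such moves. It is \emph{fast} if $T_r(\pi)\leq m^{\alpha'}$.

\begin{lemma}\label{lem-fast}
For $H\in\{G,G'\}$,
\[
\lim_{m\to\infty}\limsup_{r\to\infty}\P(H\text{ contains a fast tour starting in }\Lambda_{mr})=0\,.
\]
\end{lemma}
\begin{proof}
As $g^{*4}$ is summable, it suffices to consider tours inside $B(0,Lmr)$ for a fixed $L$. Use the coupling of Section~\ref{sec-coupling}, and let $\Gamma$ be obtained from $G'$ by contracting the blocks of side $r$. It has the law of $\Gamma_{\beta_*}$, so we may assume that it satisfies Lemma~\ref{lem-two-edges}. We may also assume the following.
\begin{enumerate}
\item[(1)] No pair in $B(0,Lmr)$ of length at least $r$ belongs to a faulty bundle.
\item[(2)] No two distinct edges of $G$ of length at least $r/8$ have endpoints in $B(0,2Lmr)$ within $\ell^\infty$-distance $r^{1/2}$ of each other.
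\item[(3)] No two distinct edges of $H$ in $B(0,Lmr)$ join the same two blocks of side $r$, if the indices of these blocks are at distance at least $w$.
\end{enumerate}
Indeed, for fixed $m$, (1) and (2) hold with high probability as $r\to\infty$, by Lemma~\ref{lem-faulty} and a first moment bound. Property (3) fails with probability at most $Cm^dw^{-3d}$, which tends to $0$ as $m\to\infty$.

Let $\pi$ be a fast tour, and let $e$ be an edge of length at least $r$ in its second or third move. We claim that $e$ projects to an edge of $\Gamma$. This is clear if $H=G'$, so let $H=G$. Let $k$ be the level of $e$ and $z$ an endpoint. For large $r$ we have $2^{k/4}\leq r^{1/2}$. The part of $\pi$ on the side of $z$ contains a whole move, so it leaves $B(z,2^{k/4})$. By (2) it does so along edges of level less than $k$. Since (F2) fails, $z$ lies in the core of its cell. This holds for both endpoints, so $\xi=1$, and since (F1) fails, $\xi'=1$. For large $r$ each cell lies in one block of side $r$, and the claim follows.

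Cut the second move at the successive first times at which it is at $\ell^\infty$-distance at least $r$ from the previous cut. This gives at most $m^{\alpha'}+1$ pieces. In each piece, the blocks of side $r$ containing the first and the penultimate vertex touch. The last edge joins blocks that are equal or adjacent in $\Gamma$. So the move yields a path in $\Gamma$ of at most $t/2$ steps, whose endpoints are at $\ell^\infty$-distance at least $m$, and in which every step of length at least $2$ is the projection of an edge of the move. By Lemma~\ref{lem-two-edges}(i), some step has length at least $w$.

The same applies to the third move. The two long steps come from distinct edges of $H$, so by (3) they are distinct edges of $\Gamma$. They are within graph distance $t$, which contradicts Lemma~\ref{lem-two-edges}(ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-paths}]
Let $\Phi=\sum_vg^{*4}(v)\geq1$. Let $\phi$ be the expected number of blocks of side $mr$ in which some fast tour from $\Lambda_{mr}$ ends. By Lemma~\ref{lem-fast} and the summability of $g^{*4}$, we can choose $m$ and then $r_0$ so that $8m^{-\alpha'}\leq(4m)^{-\alpha}$ and $2\Phi\phi^{1/2}\leq e^{-1}$ for all dyadic $r\geq r_0$.

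By the BK inequality, the probability that some self-avoiding path from $x$ consists of $j$ tours, at least half of them fast, is at most $2^j\Phi^j\phi^{j/2}\leq e^{-j}$. With probability at least $1-2e^{-\tau}$ this happens for no $j\geq\tau$. A self-avoiding path $\gamma$ from $x$ with exactly $j$ complete tours then has $j<\tau$ or $T_r(\gamma)\geq jm^{\alpha'}/2$. Therefore
\[
T_{4mr}(\gamma)\leq4j+3\leq(4m)^{-\alpha}T_r(\gamma)+7\tau\,.
\]
Apply this with $r=r_0(4m)^i$ and with $\tau+i'-i$ in place of $\tau$, for $0\leq i<i'$. Iterating gives the proposition for $R=r_0(4m)^{i'}$, and monotonicity in $R$ gives the general case.
\end{proof}

\begin{cor}\label{cor-ball}
For $\epsilon>0$, with high probability as $n\to\infty$, every $y$ with $D(0,y)\leq n^\theta$ lies in $B(0,n^{1+\epsilon})$.
\end{cor}
\begin{proof}
Take $2^k$ of order $n^{1+\epsilon/2}$ and $\alpha=\theta/(1+\epsilon/2)$. With probability at least $1-Ce^{-\tau}$, every self-avoiding path from $0$ of at most $n^\theta$ steps makes at most $C\tau$ complete $k$-moves. For fixed $\tau$, the summability of $\sum_{j\leq C\tau}g^{*j}$ shows that with high probability no such path leaves $B(0,n^{1+\epsilon})$. Let $\tau\to\infty$.
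\end{proof}

\section{The power law up to constants}\label{sec-final}

Write $n=2^Kh$ with $h\in[1,2)$, and use the coupling of Section~\ref{sec-coupling} with this $h$. Then $\Lambda=\Lambda_n$ is a $K$-block. For a $k$-block $Q\subset\Lambda$ with $k\geq1$, let $Q^+$ be the union of the $k$-blocks in $\Lambda$ that touch $Q$. This is a box of size at most $6\cdot2^k$. Call $Q$ \emph{sound} if
\begin{itemize}
\item all blocks of level $k$ or $k-1$ in $Q^+$ have nonempty cores, and the union of these cores has $D_{Q^+}$-diameter at most $16\cdot2^{ak}$;
\item $G'[Q^+]$ has diameter at most $16\cdot2^{ak}$.
\end{itemize}
This event is $\cF_k$-measurable, and it fails with probability at most $C2^{-c_0k}$. For the first condition, apply Proposition~\ref{prop-core}(i) to $Q^+$ and to each of these blocks, and Lemma~\ref{lem-overlap}(ii) to each block together with $Q^+$. For the second, use \eqref{eq-cube}.

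For $k\geq2$, call a $k$-block $Q\subset\Lambda$ \emph{bad} if it is not sound, or if some bundle of level $k$ in $\Lambda$ with a cell in $Q$ has one of these two properties:
\begin{itemize}
\item it is faulty;
\item it contains an edge of $G$ or of $G'$, and one of its cells lies in an unsound block of level in $[\lfloor k/2\rfloor,k-1]$.
\end{itemize}
By Lemma~\ref{lem-faulty} and (P1), there is $c_2\in(0,1]$, not depending on $a$, such that
\[
\P(Q\text{ is bad})\leq C2^{-c_2k}\,.
\]
Whether $Q$ is bad is determined by the edges of level at most $k$ in the $k$-blocks within index distance $10$ of $Q$. By (P2), the $k$-blocks split into a bounded number of classes within which these events are independent. H\"older's inequality then gives, for every deterministic family $\mathcal Q$ of $k$-blocks,
\begin{equation}\label{eq-exp}
\E\exp\big(\#\{\text{bad blocks in }\mathcal Q\}\big)\leq\exp\big(C2^{-c_2k}|\mathcal Q|\big)\,.
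\end{equation}

We now fix the parameters. Choose $\nu\in(0,1/4)$ with $d\nu<c_2(1-\nu)$, and let $k_1=\lceil(1-\nu)K\rceil$. Since $c_2$ does not depend on $a$, we can then choose $0<\alpha<\theta<a<1$ with
\begin{equation}\label{eq-parameters}
(1-\nu)a<\theta\,,\qquad a<(1+c_2/d)\alpha\leq2\alpha\,.
\end{equation}
By a union bound, with high probability no block of level at least $k_1$ is bad. Let $V_n$ be the union of the cores of the $k_1$-blocks in $\Lambda$.

\subsection{Transferring paths}

\begin{lemma}\label{lem-count}
With high probability, for every self-avoiding path $\gamma$ of $G[\Lambda]$ or $G'[\Lambda]$ and all $2\leq k\leq K$,
\[
T_{2^k}(\gamma)\leq C2^{-\alpha k}|\gamma|+C\log^2n\,,\qquad
N_k(\gamma)\leq C2^{-\alpha(1+c_2/d)k}|\gamma|+C\log^2n\,,
\]
where $N_k(\gamma)$ is the number of bad $k$-blocks met by $\gamma$.
\end{lemma}
\begin{proof}
Proposition~\ref{prop-paths} with $\tau=\log^2n$ and a union bound give the first inequality, even for all $k\leq2K$.

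Fix $H\in\{G,G'\}$ and let $k'=k+\lceil c_2k/d\rceil$. Join two $k'$-blocks if they touch or if $H$ has an edge between them. This graph has independent edges and bounded expected degrees, and by (P1) it is independent of $\cF_k$. Summing over the at most $4^j$ plane trees with $j$ vertices shows that the expected number of connected sets of $j$ blocks containing a given block is at most $C^j$.

By \eqref{eq-exp}, a fixed set of $j$ blocks of level $k'$ contains more than $C'j+\log^2n$ bad $k$-blocks with probability at most $e^{(C-C')j-\log^2n}$. Take $C'$ large and sum over $j$, $k$ and the given block. With high probability, every connected set of $j$ blocks that meets $\Lambda$ contains at most $C'j+\log^2n$ bad $k$-blocks. The $k'$-blocks met by $\gamma$ form such a set. Their number is bounded by \eqref{eq-blocks-met} and the first inequality at level $k'$.
\end{proof}

\begin{lemma}\label{lem-transfer}
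With high probability, for all $x,y\in V_n$,
\[
D_\Lambda(x,y)\leq CD'_\Lambda(x,y)+C2^{ak_1}\log^2n\,,\qquad
D'_\Lambda(x,y)\leq CD_\Lambda(x,y)+C2^{ak_1}\log^2n\,.
\]
\end{lemma}
\begin{proof}
Assume the conclusion of Lemma~\ref{lem-count}, and that no block of level at least $k_1$ is bad. The rest of the argument is deterministic, and all blocks are taken inside $\Lambda$.

Call a block \emph{clean} if it and all its ancestors are sound. Let $Q$ be a clean $j$-block and let $P\subset Q^+$ be a clean block of level at most $j$. Passing through the cores of the ancestors of $P$ up to level $j$, we see that
\begin{equation}\label{eq-clean}
S(P)\cup S(Q)\text{ has diameter at most }C2^{aj}\text{ for both }D_\Lambda\text{ and }D'_\Lambda\,.
\end{equation}

Let $H\in\{G,G'\}$ and let $\gamma$ be a geodesic of $H[\Lambda]$ from $x$ to $y$. We call the following blocks \emph{seeds}:
\begin{itemize}
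\item the $2$-blocks met by $\gamma$, and the $k_1$-blocks containing $x$ and $y$;
\item the cells of the edges of $\gamma$ of level at least $2$;
\item the parents of the bad blocks met by $\gamma$.
\end{itemize}
A \emph{patch} is a block that meets $\gamma$ and touches a seed of its own level. The patches that are maximal under inclusion are disjoint, cover $\gamma$, and have levels in $[2,k_1]$. A maximal patch is clean, since the parent of an unsound block containing it would be a larger patch.

Let an edge $e$ of $\gamma$ join distinct maximal patches $P$ and $Q$, where $Q$ has level $j$ and $P$ has level at most $j$. We claim that $S(P)\cup S(Q)$ has diameter at most $C2^{aj}$ in both metrics. Let $k$ be the level of $e$. If $k<j$, then $P\subset Q^+$ and \eqref{eq-clean} applies. So assume $k\geq j$, which means that
\begin{equation}\label{eq-no-patch}
\text{no patch of level greater than $k$ contains an endpoint of $e$.}
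\end{equation}
Then no block of level at least $k$ containing an endpoint of $e$ is bad. Hence the bundle of $e$ is not faulty, and its cells are clean. The cells are patches, so one lies in $P$ and the other in $Q$. By \eqref{eq-clean} and the soundness of the cells, the claim follows once we show that $\xi=\xi'=1$. Since (F1) fails, this is immediate if $H=G'$. If $H=G$, we must show that both endpoints of $e$ lie in the cores of their cells.

Suppose that an endpoint $z$ does not. Let $Z$ be its cluster for the edges of $G$ of level less than $k$. Since (F2) fails, $Z\subset B(z,2^{k/4})$. Follow $\gamma$ from $z$ in the direction away from $e$. There are two cases.

\emph{Case 1: the path reaches its end, say $x$, using only edges of level less than $k$.} Then $x\in Z$. If $k<k_1$, the $k_1$-block of $z$ touches that of $x$ and so is a patch, contrary to \eqref{eq-no-patch}. If $k\geq k_1$, then $Z$ contains a dense subset of the $k_1$-block of $x$, because $x\in V_n$. This is impossible for large $n$, as $|Z|\leq C2^{dK/4}$.

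\emph{Case 2: the path meets a first edge $e'$ of level $k'\geq k$.} This edge has an endpoint $z'\in Z$. If $\lfloor k'/2\rfloor>k$, the $\lfloor k'/2\rfloor$-block of $z$ touches a cell of $e'$, contrary to \eqref{eq-no-patch}. Otherwise $e$ witnesses (F3) for the bundle of $e'$. Then the $k'$-block of $z'$ is bad, and $z$ lies in a patch of level $k'+1$. This again contradicts \eqref{eq-no-patch}, and the claim is proved.

The $k_1$-blocks of $x$ and $y$ are maximal patches, and $x$ and $y$ lie in their cores. Erase loops from the sequence of maximal patches visited by $\gamma$, and apply the claim to consecutive terms. Each seed accounts for at most $3^d$ patches, and $\gamma$ has at most $T_{2^k}(\gamma)$ edges of level $k$. So both $D_\Lambda(x,y)$ and $D'_\Lambda(x,y)$ are at most
\[
C|\gamma|+C2^{ak_1}+C\sum_{k=2}^K2^{ak/2}\,T_{2^k}(\gamma)+C\sum_{k=2}^{k_1-1}2^{ak}N_k(\gamma)\,.
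\]
By Lemma~\ref{lem-count} and \eqref{eq-parameters}, this is at most $C|\gamma|+C2^{ak_1}\log^2n$.
\end{proof}

\subsection{The diameter}

\begin{lemma}\label{lem-net}
With high probability, $D_\Lambda(x,V_n)\leq2^{ak_1}(\log n)^C$ for every $x$ whose cluster in $G[\Lambda]$ has at least $\rho n^d/2$ vertices.
\end{lemma}
\begin{proof}
Let $q$ be a large constant. Take levels $\lfloor\theta K/(2d)\rfloor=j_0<j_1<\dots<j_q=k_1$, equally spaced up to rounding. Let $V^i$ be the union of the cores of the $j_i$-blocks in $\Lambda$. We first show that the following two statements hold with high probability.
\begin{enumerate}
\item[(1)] For all $i$ and all $x$ as in the lemma, the vertices $y$ with $D_\Lambda(x,y)<D_\Lambda(x,V^i)$ lie in at most $\log^2n$ blocks of level $j_i$.
\item[(2)] For $i<q$, the part of $V^i$ in any $j_{i+1}$-block is covered by $C\log^3n$ sets of $D_\Lambda$-diameter at most $C2^{ak_1}$.
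\end{enumerate}

For (1), apply Lemma~\ref{lem-explore} from every vertex of $\Lambda$, with the $j_i$-blocks as tiles and with $\lceil\log^2n\rceil$ steps. A cluster of $\rho n^d/2$ vertices meets more tiles than this, so its exploration does not stop early.

For (2), take $\beta_-<\beta_*$ with $\theta_d(\beta_-)<a$, and apply Lemma~\ref{lem-domination} to the cores of the $j_i$-blocks. Call a $j_i$-block regular if it is sound and full. By Proposition~\ref{prop-core}(iii), it is irregular with probability at most $C2^{-c_0j_i}$. For large $q$, the argument for \eqref{eq-exp} shows that with high probability no $j_{i+1}$-block contains more than $\log^2n$ irregular blocks. By Lemma~\ref{lem-overlap}(ii), the core of each of these has diameter at most $C2^{aj_i}$.

Group the regular blocks of a $j_{i+1}$-block into maximal sub-blocks that contain no irregular block. Each group is either the whole block or a child of an ancestor of an irregular block, so there are at most $C\log^3n$ groups. A group corresponds to a cube of indices of side at most $m=2^{j_{i+1}-j_i}$, and $m\geq n^c$. By \eqref{eq-cube}, with high probability all such cubes have diameter at most $m^a$ in $\Gamma$. Within a group, each edge of $\Gamma$ can be followed in $G[\Lambda]$ from core to core in $C2^{aj_i}$ steps. This uses Lemma~\ref{lem-domination} for edges longer than $R$, and soundness for the others. So the cores of a group have joint diameter at most $C2^{aj_{i+1}}$, which proves (2).

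Let $t_i$ be the maximum of $D_\Lambda(x,V^i)$ over the vertices $x$ in the lemma. By (1), each $t_i$ is finite and $t_0\leq C2^{dj_0}\log^2n\leq C2^{ak_1}\log^2n$. Take a geodesic of length $t_{i+1}$ from such an $x$ to $V^{i+1}$. Each of its first $t_{i+1}-t_i$ vertices is within distance $t_i$ of some $y\in V^i$ with $D_\Lambda(x,y)<t_{i+1}$. By (1) and (2), these $y$ lie in $C\log^5n$ sets of diameter at most $C2^{ak_1}$. At most $2t_i+C2^{ak_1}$ vertices of a geodesic are within distance $t_i$ of one such set. Hence
\[
t_{i+1}\leq C(t_i+2^{ak_1})\log^5n\,.
\]
Iterating $q$ times proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-2}]
By Proposition~\ref{prop-core}(iii), $n^{-d}|V_n|\to\rho$ in probability. Since $G'[\Lambda]$ is connected, Lemma~\ref{lem-transfer} shows that with high probability $V_n$ lies in one cluster of $G[\Lambda]$. Then $V_n$ and $\cK_n$ are both dense in $\Lambda$. They meet by Lemma~\ref{lem-overlap}(ii), so $V_n\subset\cK_n$. Lemma~\ref{lem-overlap}(i) gives $|\cK_n|\leq(\rho+o(1))n^d$, which proves (i). Parts (ii) and (iii) follow from Lemmas~\ref{lem-net} and~\ref{lem-transfer}, because $2^{ak_1}\leq Cn^{(1-\nu)a}$ and $(1-\nu)a<\theta$.
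\end{proof}

\subsection{Distances between given points}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
The upper bound on $\Diam(\cK_n)$ follows from Theorem~\ref{thm-2} and (S1). For the lower bound, (S3) shows that for large $n$ the expected number of pairs in $\Lambda_n$ at $D'$-distance at most $\epsilon n^\theta$ is at most $C\epsilon^{d/\theta}n^{2d}$. So with probability at least $1-C\epsilon^{d/\theta}-o(1)$, some pair in $V_n$ is farther apart than this, and Theorem~\ref{thm-2}(iii) applies.

Next consider the corners $0$ and $z_n$. They lie in different $k_1$-blocks, so $\P(0,z_n\in V_n)\geq c$ by Lemma~\ref{lem-chain}(ii). Hence $\P(D_{\Lambda_n}(0,z_n)<\infty)$ is bounded below for large $n$. Proposition~\ref{prop-core}(ii), applied to these two blocks with $A=\Lambda_n$, gives
\[
\P\big(D_{\Lambda_n}(0,z_n)<\infty,\ \{0,z_n\}\not\subset V_n\big)\to0\,.
\]
By (S1) we have $D'_{\Lambda_n}(0,z_n)\asymp_Pn^\theta$, and Theorem~\ref{thm-2}(iii) gives the second relation.

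Finally, $\P(0,x\in\cC_\infty)\geq\rho^2$ by Harris's inequality. Let $|x|$ be large and $n\geq10|x|$. Choose $v$ in the middle third of $\Lambda_n$ so that each of $B(v,n^{1/3})$ and $B(v+x,n^{1/3})$ lies in a single $k_1$-block. All but a vanishing fraction of the vertices $v$ have this property. By Proposition~\ref{prop-core}(ii) with $A=\Z^d$,
\[
\P\big(v,v+x\in\cC_\infty,\ \{v,v+x\}\not\subset V_n\big)\to0\qquad\text{as }|x|\to\infty\,.
\]
By translation invariance it suffices to estimate $D(v,v+x)$. Taking $n=\lceil10|x|\rceil$ gives the upper bound, since $D(v,v+x)\leq\Diam(\cK_n)$ when both points lie in $\cK_n$.

For the lower bound, let $c$ be as in Theorem~\ref{thm-2}. Choose $\epsilon>0$ with $(1+2\epsilon)(\theta-c)<\theta$, and take $n=\lceil|x|^{1+2\epsilon}\rceil$. By Corollary~\ref{cor-ball} and Theorem~\ref{thm-2}(iii), with high conditional probability either $D(v,v+x)>|x|^\theta$, or
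\[
D(v,v+x)=D_{\Lambda_n}(v,v+x)\geq C^{-1}D'(v,v+x)-o(|x|^\theta)\,.
\]
Since $D'(v,v+x)\asymp_P|x|^\theta$ by (S1), the proof is complete.
\end{proof}

\end{document}
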